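\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hull}{\mathsf H}
\newcommand{\Tri}{\mathsf T}
\newcommand{\mom}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\title[The quantitative Gauss--Lucas theorem]{The quantitative Gauss--Lucas
theorem. Sharp decay, threshold, and rigidity}
\author{Claude}
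\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $P$ be a complex polynomial of degree $n$, and let $t=m/n$. We prove
that, once $t$ exceeds an absolute constant $t_0<1$, the convex hull of the
zeros of $P^{(m)}$ has at most $(27t(1-t)^2/4)^{2/3}$ times the area of the
convex hull of the zeros of $P$. The factor is best possible for every such
$t$, and the asymptotically extremal root distributions, as $t\to1$,
concentrate on the vertices of an equilateral triangle. In particular, the
optimal order of decay is $(1-t)^{4/3}$, and not $1-t$ as suspected by
Ravichandran. We also settle the range of ratios that his theorem leaves
open: a fixed proportion of the area is always lost if and only if $t>1/3$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\begingroup\small\tableofcontents\endgroup

\section{Introduction}\label{sec:intro}
The Gauss--Lucas theorem says that differentiation never enlarges the convex
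hull of the zeros of a polynomial. The successive derivatives of a
polynomial of degree $n$ thus produce $n$ nested polygons, the last of which
is the centroid of the roots. We ask how much area must have disappeared
after $m=tn$ differentiations.

Ravichandran \cite{Rav} found that there is an answer independent of the
degree: for $t\ge1/2$, the proportion of the area that remains is at most
\begin{equation}\label{eq:rav}
 4t(1-t).
\end{equation}
In the introduction of \cite{Rav} he pointed out that this bound is not
sharp, but suspected that its order $1-t$ is. He also observed that the
powers of $z^3-1$ rule out any bound smaller than one for $t\le1/3$, and he
left the range between $1/3$ and $1/2$ open. Two problems result: to find the
true rate at which the area decays, and to find the ratio at which the decay
begins.

We solve both. First, the true order is $(1-t)^{4/3}$, and for all $t$ in an
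interval $[t_0,1)$ we determine the optimal factor exactly. The inequality
holds in every degree, without an error term. Second, a fixed proportion of
the area is lost as soon as $t>1/3$. Third, the slowest decay is rigid. It
requires the roots to be asymptotically equidistributed on the vertices of
an equilateral triangle, whereas root distributions with a preferred
direction lose their area at least at the rate $(1-t)^{3/2}$.

We now fix the notation and state these results. The relation to previous
work and the plan of the proofs follow the statements.

\subsection{The sharp inequality and the threshold}
Throughout, $P$ is a monic polynomial of degree $n$ with roots
$a_1,\dots,a_n$, listed with multiplicity. For $0\le m<n$, let $\Hull_{P,m}$
be the convex hull of the zeros of $P^{(m)}$, and put
\begin{equation}\label{eq:ratios}
 \Hull_P=\Hull_{P,0},\qquad k=n-m,\qquad t=\frac mn,\qquad
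 \eps=1-t=\frac kn,\qquad \tau=\frac{k-1}n .
\end{equation}
The area of a planar set $K$ is denoted by $|K|$. The function
\[
 r(t)=\Bigl(\frac{27}4\,t(1-t)^2\Bigr)^{1/3}
\]
decreases from one to zero on $[1/3,1]$.

\begin{theorem}[Sharp area inequality]\label{thm:main}
There is an absolute constant $t_0\in(1/3,1)$ such that
\begin{equation}\label{eq:main}
 |\Hull_{P,m}|\le r(t)^2\,|\Hull_P|
\end{equation}
for every polynomial $P$ and every $m<n$ with $t=m/n\ge t_0$. Conversely, if
$P_j=(z^3-1)^j$ and $m_j/(3j)\to t\in(1/3,1)$, then
\begin{equation}\label{eq:lower}
 \liminf_{j\to\infty}\frac{|\Hull_{P_j,m_j}|}{|\Hull_{P_j}|}\ge r(t)^2 .
\end{equation}
\end{theorem}

\begin{theorem}[The threshold]\label{thm:threshold}
For every polynomial $P$ and every $m<n$ with $t=m/n>1/3$,
\[
 |\Hull_{P,m}|\le
 \Bigl(1-\frac1{81}\bigl(\sqrt{2t}-\sqrt{1-t}\,\bigr)^4\Bigr)|\Hull_P| .
\]
\end{theorem}

For $0\le t<1$, let the \emph{area profile} $\Phi(t)$ be the supremum of
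$|\Hull_{P,m}|/|\Hull_P|$ over all $P$ with noncollinear roots and all $m$
with $tn\le m<n$. This function is nonincreasing and at most one, so the two
theorems combine as follows.

\begin{corollary}[The area profile]\label{cor:profile}
One has $\Phi(t)<1$ if and only if $t>1/3$, and $\Phi(t)=r(t)^2$ for
$t\ge t_0$. On the whole interval $[0,1)$, the quotient
$\Phi(t)/(1-t)^{4/3}$ lies between two positive constants.
\end{corollary}

The constant $t_0$ comes from a compactness argument, and we obtain no
numerical value for it. Nor do we determine the exact value of $\Phi$
between $1/3$ and $t_0$. It may be that \eqref{eq:main} holds for all
$t\ge1/3$.

\subsection{Anisotropy and rigidity}
Let $\mu_P=n^{-1}\sum_j\delta_{a_j}$ be the \emph{root measure}. The moments
of a measure $\mu$ are $\mom_j(\mu)=\int z^j\dd\mu$, and we write $\mom_j$
for $\mom_j(\mu_P)$. We call $P$ \emph{centered} if $\mom_1=0$. A complex
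affine change of variable does not affect the ratio of the two areas, so
this can always be arranged.

Let $P$ be centered, with noncollinear roots. Its \emph{covariance ellipse}
$E_P$ is the convex set with $\max_{E_P}\ell=(\int\ell^2\dd\mu_P)^{1/2}$ for
every real linear function $\ell$. We define the \emph{spread} and the
\emph{anisotropy} of $P$ by
\[
 L=\min\{s>0:\Hull_P\subseteq sE_P\},\qquad
 \Theta=\frac{|\mom_2|}{\int|z|^2\dd\mu_P}.
\]
Then $L\ge1$ and $0\le\Theta<1$, and $\Theta$ vanishes exactly when $E_P$ is
a disk. The letters $c$ and $C$ denote positive absolute constants, which
may change from line to line.

\begin{theorem}[Faster decay away from isotropy]\label{thm:anisotropy}
If $P$ is centered and has noncollinear roots, then for all $m<n$,
\[
 \frac{|\Hull_{P,m}|}{|\Hull_P|}\le
 C\min\bigl\{\eps^{3/2}+\eps^{4/3}L^{-1/3},\ \eps^{3/2}\Theta^{-1/2}\bigr\}.
\]
\end{theorem}

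Put $\omega=e^{2\pi i/3}$, and let
\[
 \mu_*=\tfrac13(\delta_1+\delta_\omega+\delta_{\omega^2}),\qquad
 \Tri=\conv\{1,\omega,\omega^2\},\qquad |\Tri|=\tfrac34\sqrt3 .
\]
Limits of measures are weak limits, and limits of compact sets are Hausdorff
limits.

\begin{theorem}[Rigidity of the slowest decay]\label{thm:rigidity}
Consider a sequence of pairs $(P,m)$ with $|\Hull_P|>0$ along which
\[
 t\to1,\qquad \liminf\frac{|\Hull_{P,m}|}{r(t)^2|\Hull_P|}\ge1 .
\]
Then $k\to\infty$. Moreover, all but finitely many of the polynomials can be
normalized by a complex affine change of variable so that $\mom_1=0$ and
$\mom_3=1$, and then
\[
 \mu_P\to\mu_*,\qquad \Hull_P\to\Tri,\qquad \mom_2=o(\eps^{1/3}).
\]
\end{theorem}

\subsection{Earlier work and plan of the proofs}
To our knowledge, \eqref{eq:rav} is the best bound previously available; see
also the survey \cite{Richards}. Its proof combines the barrier method of
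Batson, Spielman, and Srivastava \cite{BSS} with the majorization theorem of
Pereira \cite{Pereira} and Malamud \cite{Malamud}. We use the same
combination in Section~\ref{sec:barrier}. It sees only the projections of
the roots onto lines, and for real roots the length scale $\sqrt{1-t}$
cannot be improved. The gain in Theorem~\ref{thm:main} comes from
cancellation in the complex moments.

We keep track of this cancellation with Marcus's finite $R$-transform
\cite{Marcus}, whose coefficients are the finite free cumulants of Arizmendi
and Perales \cite{AP}. For their behavior under differentiation and the
connection with free probability, see \cite{AGP,HK}. Hermite polynomials and
more general Appell polynomials appear as limits of very high derivatives in
\cite{HoSt,ACF}; see also \cite{CJ} and its references. Our enclosure of the
zeros by a family of curves, one for each circle, uses a diagonal similarity
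of the kind that Schmidt and Spitzer \cite{SS} applied to Toeplitz matrices.

The number $r(t)$ is a critical value of the map $w\mapsto w-mP(w)/P'(w)$
for $P=(z^3-1)^j$. The role of this map for derivatives of polynomial powers
was established by B\o gvad, H\"agg, and Shapiro \cite{BHS}. H\"agg and
Shapiro \cite[Theorem~5.1]{HS} showed that, with finitely many exceptions, a
boundary point of the region filled by the zeros of such derivatives is
either a critical value or comes from a balanced pair: two points at which
the heights are tied and the tie is stationary in a parameter. We use an
alternative of the same kind in Section~\ref{sec:model}, with the radius of
a circle as the parameter.

Section~\ref{sec:barrier} proves Theorem~\ref{thm:threshold}.
Section~\ref{sec:symbol} attaches a holomorphic symbol to each derivative,
encloses the zeros by its values, and proves \eqref{eq:lower}.
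Theorem~\ref{thm:anisotropy} follows in Section~\ref{sec:exponent}. The sharp
constant then rests on two extremal problems: one for the limiting symbols
$1/u+\alpha u+u^2/2$ (Section~\ref{sec:model}), and one for the third moment
of an isotropic measure (Section~\ref{sec:rigidity}). Together they give
Theorem~\ref{thm:rigidity}. Section~\ref{sec:sharp} completes the proof of
Theorem~\ref{thm:main} by a local analysis at $\mu_*$. In proving upper
bounds we always assume that $k\ge3$ and $|\Hull_P|>0$, since otherwise
$|\Hull_{P,m}|=0$.

\section{Half-plane barriers and the threshold}\label{sec:barrier}

\subsection{Moving a barrier}
We use the following theorem \cite{Pereira,Malamud}. If $q$ is the monic
polynomial whose roots are the real parts of the roots of $P$, then the real
parts of the zeros of $P'$ are majorized by the zeros of $q'$. That is, the
sum of a convex function over the former is at most its sum over the latter.
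The next bound is essentially that of \cite{Rav}.

\begin{proposition}[Barrier bound]\label{prop:barrier}
Let $\ell$ be a nonconstant real affine function on $\C$, and let
$b>\max_{\Hull_P}\ell$. Then
\[
 \max_{\Hull_{P,m}}\ell\le b-t\Bigl(\int\frac{\dd\mu_P}{b-\ell}\Bigr)^{-1}.
\]
\end{proposition}
\begin{proof}
We may assume that $\ell=\Ree z$. Define $\delta>0$ by
$\delta\sum_j(b-\Ree a_j)^{-1}=1$. Call $x\in\R$ a barrier for a polynomial
if all its roots $a$ satisfy $\Ree a<x$ and
$\delta\sum_a(x-\Ree a)^{-1}\le1$. It suffices to show that if $x$ is a
barrier for a polynomial of degree at least two, then $x-\delta$ is a
barrier for its derivative.

Let $q$ be formed from the real parts of the roots as above. Since the sum
has at least two terms, all roots of $q$ are smaller than $x-\delta$. To the
right of these roots, $g=q/q'$ is a multiple of a harmonic mean of positive
affine functions, and hence is concave. Therefore
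$g(x-\delta)+\delta g'(x-\delta)\ge g(x)\ge\delta$. Since $q''/q'=(1-g')/g$,
this says that $\delta q''/q'\le1$ at $x-\delta$. Majorization, applied to
the convex function $y\mapsto(x-\delta-y)^{-1}$, finishes the proof.
\end{proof}

\begin{corollary}[Enclosure by the covariance ellipse]\label{cor:ellipse}
If $P$ is centered, then
$\Hull_{P,m}\subseteq\eps\Hull_P+2\sqrt\eps\,E_P$.
\end{corollary}
\begin{proof}
Let $\ell\ne0$ be real linear, $h=\max_{\Hull_P}\ell$, and
$\sigma^2=\int\ell^2\dd\mu_P$. For $b>h$,
\[
 \int\frac{\dd\mu_P}{b-\ell}
 =\frac1b+\frac1{b^2}\int\frac{\ell^2\dd\mu_P}{b-\ell}
 \le\frac1b\Bigl(1+\frac{\sigma^2}{b(b-h)}\Bigr).
\]
The reciprocal of the integral is thus at least $b-\sigma^2/(b-h)$, and
$\ell\le\eps b+\sigma^2/(b-h)$ on $\Hull_{P,m}$. The choice
$b=h+\sigma/\sqrt\eps$ gives $\ell\le\eps h+2\sqrt\eps\,\sigma$.
\end{proof}

\subsection{Three disjoint caps}
\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
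By a theorem of Besicovitch \cite{Besicovitch}, there is an affine image of
a regular hexagon with vertices on $\partial\Hull_P$ and with area at least
$\frac23|\Hull_P|$. Consider the triangle formed by three alternate
vertices. The open half-planes beyond its sides cut three caps from
$\Hull_P$. They are disjoint, since a common point of two caps would put a
vertex of the triangle in the interior of $\Hull_P$. Each cap contains one
sixth of the hexagon and so has area at least $|\Hull_P|/9$.

One of the caps has $\mu_P$-mass at most $1/3$. Write it as
$\Hull_P\cap\{\ell>0\}$, where $\ell$ is affine and $\max_{\Hull_P}\ell=1$.
For $b=(y+2)/3$ with $y>1$ we have
\[
 \int\frac{\dd\mu_P}{b-\ell}\le\frac1{3(b-1)}+\frac2{3b}
 =\frac{3y}{(y-1)(y+2)} .
\]
Proposition~\ref{prop:barrier} gives
$\ell\le\frac13\bigl((1-t)y+2t/y+2-t\bigr)$ on $\Hull_{P,m}$. Since $t>1/3$,
we may take $y=\sqrt{2t/(1-t)}$, and obtain
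\[
 \ell\le1-d\quad\text{on }\Hull_{P,m},\qquad
 d=\tfrac13\bigl(\sqrt{2t}-\sqrt{1-t}\,\bigr)^2 .
\]
Contract the cap by the factor $d$ toward a point of $\Hull_P$ at which
$\ell=1$. The image lies in $\Hull_P\setminus\Hull_{P,m}$ and has area at
least $d^2|\Hull_P|/9$.
\end{proof}

\section{Symbols and convex enclosures}\label{sec:symbol}
All derivatives of $P$ belong to one Appell sequence. We first compare the
logarithmic derivative of its generating function with a transform of the
root measure. We then turn the recurrence of the sequence into an enclosure
for the zeros that is valid in every degree.

\subsection{The finite $R$-transform}
Let $e_j$ be the elementary symmetric functions of the roots, and define
\begin{equation}\label{eq:phi}
 \phi(v)=\sum_{j=0}^n(-1)^je_j\frac{(n-j)!}{n!}v^j
 =\frac1{n!}\int_0^\infty e^{-x}\prod_{j=1}^n(x-va_j)\dd x,\qquad
 R_P(u)=-\frac{\phi'(nu)}{\phi(nu)} .
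\end{equation}
Then $P=\phi(\partial_z)z^n$, so the monic multiple $Q$ of $P^{(m)}$ is
$\phi(\partial_z)z^k$. It follows that
\begin{equation}\label{eq:scaling}
 R_Q(u)=R_P(\eps u)+O(u^k)\qquad(u\to0).
\end{equation}
If $P$ is centered and $n\ge3$, Newton's identities give
\begin{equation}\label{eq:expansion}
 R_P(u)=\frac n{n-1}\mom_2u+\frac{n^2}{(n-1)(n-2)}\mom_3u^2+O(u^3).
\end{equation}
For a compactly supported probability measure $\mu$, the Cauchy transform
and the $R$-transform are defined, for large $w$ and small $u$, by
\[
 C_\mu(w)=\int\frac{\dd\mu(z)}{w-z},\qquad
 C_\mu\bigl(1/u+R_\mu(u)\bigr)=u .
\]
If $\mom_1(\mu)=0$, then $R_\mu(u)=\mom_2(\mu)u+\mom_3(\mu)u^2+O(u^3)$.

\begin{lemma}[Uniform analyticity]\label{lem:laplace}
There is $c_0\in(0,1)$ with the following property. If the roots of $P$ lie
in the closed unit disk, then $R_P$ and $R_{\mu_P}$ are holomorphic on
$|u|\le c_0$, and there
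\[
 |R_P|\le C,\qquad |R_P-R_{\mu_P}|\le C/n .
\]
\end{lemma}
\begin{proof}
Write $\mu=\mu_P$. By \eqref{eq:phi}, $\phi(nu)=I(u)/I(0)$, where
$I(u)=\int_0^\infty e^{-ny}\prod_j(y-ua_j)\dd y$. For $|y-1|\le3/4$ and small
$u$, the integrand is $e^{nS_u(y)}$, with
\[
 S_u(y)=-y+\int\log(y-uz)\dd\mu(z)=S_0(y)+O(|u|).
\]
All implied constants are independent of $\mu$. The function $S_u$ has a
unique critical point $y_u=1+O(|u|)$ near $1$, and it is holomorphic in $u$.
The critical point equation reads $C_\mu(y_u/u)=u$. Hence
\[
 y_u=1+uR_\mu(u),\qquad \frac{\mathrm d}{\mathrm du}S_u(y_u)=-R_\mu(u),
\]
and $R_\mu$ is holomorphic and bounded on a fixed disk.

Replace the part $[\frac12,\frac32]$ of the path of integration by the
segment $y_u+[-\frac12,\frac12]$ and two short connecting segments. For real
$s$ with $|s|\le\frac12$,
\[
 S_u(y_u+s)-S_u(y_u)=\log(1+s)-s+O(|u|s^2),\qquad
 \log(1+s)-s\le-s^2/4 .
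\]
On the rest of the path the integrand has modulus at most
$(e^{-\Ree y}(|y|+|u|))^n$, and for small $u$ this part contributes
$O(e^{-n(1+c)})$. Since $S_u(y_u)=-1+O(|u|)$, we obtain
\[
 \phi(nu)=e^{n(S_u(y_u)+1)}A(u),\qquad A(u)=1+O(|u|)+O(e^{-cn}).
\]
Thus $|A-1|\le1/2$ on a fixed disk for all $n\ge n_0$. Now
$R_P=R_\mu-A'/(nA)$, and Cauchy's estimate proves the lemma for these $n$.
For $n<n_0$, the polynomials $\phi(nu)$ have bounded degree, bounded
coefficients, and constant term one, so it suffices to decrease $c_0$.
\end{proof}

\subsection{Enclosure by the symbol}
With $\tau$ as in \eqref{eq:ratios}, we call $\tau/u+R_P(u)$ the
\emph{symbol} of $P^{(m)}$.

\begin{proposition}[Enclosure principle]\label{prop:enclosure}
Let $k\ge2$. If $R_P$ is holomorphic on the closed disk $|u|\le\rho$, where
$\rho>0$, then
\[
 \Hull_{P,m}\subseteq\conv\{\tau/u+R_P(u):|u|=\rho\}.
\]
\end{proposition}
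\begin{proof}
Put $q_j=\phi(\partial_z)z^j$. From
$\phi(\partial_z)z=z\phi(\partial_z)+\phi'(\partial_z)$ we get
\[
 zq_j=q_{j+1}+R_P(\partial_z/n)q_j,\qquad \partial_zq_j=jq_{j-1}.
\]
The zeros of $q_k$ are the eigenvalues of multiplication by $z$ on
$\C[z]/(q_k)$. In the basis $q_0,\dots,q_{k-1}$ this operator is
$X+R_P(D/n)$, where $Dq_j=jq_{j-1}$, $Xq_j=q_{j+1}$ for $j<k-1$, and
$Xq_{k-1}=0$.

Make the basis orthogonal, with $\|q_j\|^2=j!\,s^j$ and
$s=(k-1)/(n\rho)^2$. Then $X=sD^*$ and $\|D\|^2=(k-1)/s$. Hence
$T=D/(n\rho)$ is a contraction, and the operator equals
$(\tau/\rho)T^*+R_P(\rho T)$. After multiplication by $\xi\in\C$, its
Hermitian part is that of $g(T)$, where
$g(\zeta)=\bar\xi\tau\zeta/\rho+\xi R_P(\rho\zeta)$. A contraction has a
unitary power dilation \cite{Nagy}, so this Hermitian part is at most
\[
 \max_{|\zeta|=1}\Ree g(\zeta)
 =\max_{|u|=\rho}\Ree\bigl(\xi(\tau/u+R_P(u))\bigr).
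\]
The same number bounds $\Ree(\xi z)$ for every eigenvalue $z$, and $\xi$ is
arbitrary.
\end{proof}

\subsection{The powers of $z^3-1$}
For $u=C_{\mu_*}(w)=w^2/(w^3-1)$ and large $w$ we have
$R_{\mu_*}(u)=w^{-2}$, and therefore
\begin{equation}\label{eq:star-symbol}
 \frac{1-t}u+R_{\mu_*}(u)=F_t(w):=(1-t)w+\frac t{w^2}.
\end{equation}
The minimum of $F_t$ on the positive axis is attained at
\begin{equation}\label{eq:star-critical}
 w_t=\Bigl(\frac{2t}{1-t}\Bigr)^{1/3},\qquad
 F_t(w_t)=\tfrac32(1-t)w_t=r(t).
\end{equation}

\begin{proof}[Proof of \eqref{eq:lower}]
The zero set of $P_j^{(m_j)}$ is invariant under multiplication by $\omega$.
A zero of modulus $\rho$ thus forces $|\Hull_{P_j,m_j}|\ge\rho^2|\Tri|$. If
\eqref{eq:lower} fails, then along a subsequence all these zeros lie in a
disk $|z|\le\rho<r(t)$, and the root measures of the derivatives converge to
a measure $\mu$ on that disk. By \eqref{eq:scaling} and
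Lemma~\ref{lem:laplace}, $R_\mu(u)=R_{\mu_*}((1-t)u)$. In view of
\eqref{eq:star-symbol}, this means that
\[
 (1-t)\,C_\mu(F_t(w))=\frac{w^2}{w^3-1}
\]
for large $w$. We have $w_t>1$ and $F_t>\rho$ on $[w_t,\infty)$, so the
identity continues analytically to $w_t$. There the derivative of the left
side vanishes and that of the right side does not.
\end{proof}

\section{The exponent and the anisotropy}\label{sec:exponent}
When $\mom_2$ is not too small, a suitable circle is mapped by the symbol
onto a curve close to a segment. To compare the result with $|\Hull_P|$, we
must allow for thin hulls and for a few distant roots. The first difficulty
is handled by making the thickness a complex parameter, and the second by
Corollary~\ref{cor:ellipse}.

\begin{lemma}[Roots in a disk or a strip]\label{lem:disk}
Let $P$ be centered, with roots in the closed unit disk and $\mom_2\ge0$.
\begin{enumerate}[label=\textup{(\roman*)}]
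\item $|\Hull_{P,m}|\le C\min\{\eps^{4/3},\eps^{3/2}\mom_2^{-1/2}\}$.
\item If $\mom_2\ge1/100$ and $|\Imm a_j|\le\eta$ for all $j$, then
$|\Hull_{P,m}|\le C\eta\,\eps^{3/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:expansion} and Lemma~\ref{lem:laplace}, the symbol is
$\tau/u+\kappa u+O(|u|^2)$ on $|u|\le c_0$, where $\kappa=n\mom_2/(n-1)$. If
$\mom_2\le\eps^{1/3}$, Proposition~\ref{prop:enclosure} with
$\rho=c_0\eps^{1/3}$ gives $|z|\le C\eps^{2/3}$ on $\Hull_{P,m}$. If
$\mom_2\ge\eps^{1/3}$, we claim that
\begin{equation}\label{eq:box}
 |\Ree z|\le C\sqrt{\eps\mom_2},\qquad |\Imm z|\le C\eps/\mom_2
 \qquad(z\in\Hull_{P,m}).
\end{equation}
For $\eps\ge c_0^3$ this follows from the Gauss--Lucas theorem. Otherwise
take $\rho=\sqrt{\tau/\kappa}\le\eps^{1/3}$. On this circle
$\tau/u+\kappa u$ is real, of modulus at most $2\sqrt{\tau\kappa}$, and
$\rho^2\le\eps/\mom_2\le\sqrt{\eps\mom_2}$. This proves \eqref{eq:box}, and
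(i) follows.

In (ii) we may assume that $\eta<1/40$, by (i), and that $\eps$ is small,
since $|\Hull_P|\le4\eta$. Write $a_j=x_j+iy_j$. For $|\lambda|\le1/20$, let
$P_\lambda$ be the monic polynomial with roots $x_j+\lambda y_j/\eta$; thus
$P=P_{i\eta}$. It is centered and its roots have modulus at most two. Since
$\mom_2$ is real, $\sum x_jy_j=0$, and the second moment of $P_\lambda$ is
\[
 \mom(\lambda)=\frac1n\sum_jx_j^2+\frac{\lambda^2}{n\eta^2}\sum_jy_j^2,
 \qquad \Ree\mom(\lambda)\ge\frac1{200}.
\]
Using the principal square root, put
\[
 \psi(\lambda)=\max\bigl\{\bigl|\Imm\bigl(z/\sqrt{\mom(\lambda)}\bigr)\bigr|:
 P_\lambda^{(m)}(z)=0\bigr\}.
\]
This function is continuous. It is subharmonic away from the finitely many
branch points of the zeros, and hence on the whole disk. After a rotation
and a dilation, \eqref{eq:box} gives $\psi\le C\eps$. For real $\lambda$,
Rolle's theorem gives $\psi(\lambda)=0$. In the upper half-disk, the harmonic
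measure of the semicircle at the point $i\eta$ is at most $C\eta$. Therefore
$\psi(i\eta)\le C\eta\eps$. Together with the first bound in \eqref{eq:box},
this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anisotropy}]
Rotate so that $\mom_2\ge0$. The semiaxes $\sigma_1\ge\sigma_2$ of $E_P$ then
lie on the real and imaginary axes, and $\mom_2=\sigma_1^2-\sigma_2^2$. In
real linear coordinates in which $E_P$ is the unit disk, $\Hull_P$ contains a
segment of length $L$ and has width at least two in every direction. Its
area in these coordinates is therefore at least $L$, and its perimeter is at
most $2\pi L$. In the original coordinates,
\begin{equation}\label{eq:area-lower}
 |\Hull_P|\ge L\sigma_1\sigma_2 .
\end{equation}
Corollary~\ref{cor:ellipse} and Steiner's formula give
\[
 |\Hull_{P,m}|/|\Hull_P|\le\eps^2+4\pi\eps^{3/2}+4\pi\eps/L,
\]
which proves the theorem when $L\ge\eps^{-1/2}$.

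Suppose that $L<\eps^{-1/2}$, and put $k_1=\lceil n/L^2\rceil$. Then
$k\le k_1\le\min\{n,2n/L^2\}$. By Corollary~\ref{cor:ellipse}, the zeros of
$P^{(n-k_1)}$ lie in $(5/L)E_P$. Multiply them by $L/(5\sigma_1)$, and let
$Q$ be the resulting centered polynomial of degree $k_1$. Its roots lie in
the unit disk and in the strip $|\Imm z|\le\sigma_2/\sigma_1$. By
\eqref{eq:scaling} and \eqref{eq:expansion},
\[
 \mom_2(\mu_Q)=\frac{L^2}{25\sigma_1^2}\,\frac{k_1-1}{n-1}\,\mom_2
 \ge\frac\Theta{50}.
\]
Apply Lemma~\ref{lem:disk} to $Q$, with $k/k_1\le\eps L^2$ in place of
$\eps$. If $\Theta\ge1/2$, part (ii) gives
$|\Hull_{P,m}|\le C\eps^{3/2}L\sigma_1\sigma_2$. If $\Theta<1/2$, then
$\sigma_1^2\le3\sigma_2^2$, and part (i) gives
\[
 |\Hull_{P,m}|\le C\sigma_1\sigma_2
 \min\{\eps^{4/3}L^{2/3},\ \eps^{3/2}L\Theta^{-1/2}\}.
\]
In both cases \eqref{eq:area-lower} completes the proof.
\end{proof}

\section{Balanced pairs and the cubic model}\label{sec:model}
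In the range $\Theta=O(\eps^{1/3})$ left by Theorem~\ref{thm:anisotropy}, the
second and third moments act on the same scale. The limiting symbols and
their enclosures are
\[
 f_\alpha(u)=\frac1u+\alpha u+\frac{u^2}2,\qquad
 \Omega_\alpha=\bigcap_{N>0}\conv\{f_\alpha(u):|u|^2=N\},\qquad\alpha\in\C .
\]
The identity
\begin{equation}\label{eq:deltoid}
 -\Ree f_0(e^{i\theta})=\tfrac34-\bigl(\cos\theta+\tfrac12\bigr)^2
\end{equation}
and the symmetry $\omega f_0(\omega u)=f_0(u)$ show that
$\Omega_0\subseteq\frac32\Tri$. Put $A_0=\frac94|\Tri|=2.92\ldots$

\begin{theorem}[The model inequality]\label{thm:model}
One has $|\Omega_\alpha|\le A_0$ for all $\alpha\in\C$, and the inequality is
strict for $\alpha\ne0$.
\end{theorem}

Each boundary point of $\Omega_\alpha$ comes from a radius at which a
supporting line is stationary. We show that stationarity makes this radius a
function of a single linear form. The variation of the area then becomes an
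explicit planar integral whose sign can be read off.

\subsection{The support function}
For $\zeta\ne0$ and $N>0$, let
\[
 h(\zeta,N)=\max_{|u|^2=N}\Ree\bigl(\bar\zeta f_\alpha(u)\bigr),\qquad
 H(\zeta)=\min_{N>0}h(\zeta,N).
\]
The points at which the maximum is attained are the \emph{contact points}.
Unless stated otherwise, $|\zeta|=1$, and we always write $\nu=1/N$.
Averaging over $u$ and $-u$ gives $h\ge N/2$, while $h\to\infty$ as $N\to0$.
Thus the minimum is attained, and $H$ is positive and continuous in
$(\zeta,\alpha)$.

\begin{lemma}[Convexity and the optimal radius]\label{lem:support}
The function $H$ is the support function of $\Omega_\alpha$, and for each
$\zeta$ the minimizing $N$ is unique. In particular, $|\Omega_\alpha|$ is
positive and continuous in $\alpha$.
\end{lemma}
\begin{proof}
The function
$(\xi,s)\mapsto\max_\theta\Ree(\xi f_\alpha(e^{s+i\theta}))$ is
plurisubharmonic on $\C^2$ and independent of $\Imm s$. By Kiselman's
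minimum principle \cite{Kiselman}, the infimum over $s$ of such a function
is subharmonic in $\xi$. Hence $H$ is subharmonic and positively homogeneous
of degree one. As a function of the angle it therefore satisfies
$H+H''\ge0$ in the sense of distributions, and so it is a support function.
The corresponding convex body is the intersection of all the half-planes
$\Ree(\bar\zeta z)\le h(\zeta,N)$, which is $\Omega_\alpha$.

By the three circles theorem, $h$ is convex in $\log N$. If it were constant
on an interval, a semialgebraic choice of contact points would give a $C^1$
arc, transversal to the circles, along which $\Ree(\bar\zeta f_\alpha)$ is
constant. The derivative along the circles also vanishes at contact points,
so $f_\alpha'$ would vanish on the arc. This is impossible, and uniqueness
follows.
\end{proof}

\begin{lemma}[Double contact]\label{lem:double}
For any $\zeta$ and $N$ there are at most two contact points. If there are
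two, then there is a real affine function $\ell$ vanishing at both, with
$(2\partial_u\ell)^2=-\bar\zeta$, such that
\begin{equation}\label{eq:square}
 h(\zeta,N)-\Ree\bigl(\bar\zeta(\nu\bar u+\alpha u+u^2/2)\bigr)
 =\ell(u)^2+\tfrac12(N-|u|^2)\qquad(u\in\C).
\end{equation}
\end{lemma}
\begin{proof}
On the circle, the left side is $h-\Ree(\bar\zeta f_\alpha)$, a nonnegative
trigonometric polynomial of degree exactly two. Its zeros have even order,
so there are at most two. If there are two, it is the square of a real
affine function $\ell$ vanishing at both. Comparison of the coefficients of
$u^2$ gives $(2\partial_u\ell)^2=-\bar\zeta$. In particular
$|\nabla\ell|=1$, so both sides of \eqref{eq:square} are harmonic
polynomials. They agree on the circle and hence everywhere.
\end{proof}

\subsection{Stationary contact}
In this subsection we assume that $\alpha^3\notin\R$, and $N$ denotes the
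minimizer for the direction $\zeta$. At a contact point, the number
$d(u)=\bar\zeta uf_\alpha'(u)$ is real and equals the derivative of
$\Ree(\bar\zeta f_\alpha)$ with respect to $\log|u|$. By the minimality of
$N$, it cannot have the same strict sign at all contact points. Hence there
is a probability measure $\beta$ on the contact points with
\begin{equation}\label{eq:balance}
 \int uf_\alpha'(u)\dd\beta(u)=0 .
\end{equation}
Either $\beta$ is the point mass at a critical point of $f_\alpha$, or it has
two atoms, which we call a \emph{balanced pair}.

The measure $\beta$ is unique unless two distinct critical points have the
same modulus. Their reciprocals would then be roots $we^{\pm i\theta}$ of
$x^3-\alpha x-1$, with third root $-2w\cos\theta$. The product of the roots
shows that $w^3$ is real, and $\alpha=w^2(4\cos^2\theta-1)$ would have a real
cube. Thus $\beta$ is unique. By uniqueness and compactness, $N$ and $\beta$
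depend continuously on $\zeta$. Put
\[
 U=\int u\dd\beta,\qquad z(\zeta)=\int f_\alpha\dd\beta .
\]

\begin{lemma}[First variation]\label{lem:variation}
For every continuous real function $g$ on $\C\setminus\{0\}$,
\begin{equation}\label{eq:variation}
 \inf_{\rho>0}\max_{|u|=\rho}
 \bigl(\Ree(\bar\zeta f_\alpha)+sg\bigr)
 \le H(\zeta)+s\int g\dd\beta+o(s)\qquad(s\downarrow0).
\end{equation}
The only point of $\partial\Omega_\alpha$ with outer normal $\zeta$ is
$z(\zeta)$.
\end{lemma}
\begin{proof}
Fix $y\in\R$ and take $\rho=(1+sy)\sqrt N$. The maximum on this circle is at
most $H(\zeta)+s\max(g+yd)+o(s)$, where the last maximum is over the contact
points. Either $d$ has opposite strict signs at two contact points, or it
vanishes at exactly one contact point. In both cases $y$ can be chosen so
that $\max(g+yd)=\int g\dd\beta$. This proves \eqref{eq:variation}.

For $g=\pm\Imm(\bar\zeta f_\alpha)$, the left side of \eqref{eq:variation} is
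$H((1\pm is)\zeta)$. A point $z\in\Omega_\alpha$ with
$\Ree(\bar\zeta z)=H(\zeta)$ therefore satisfies
$\pm\Imm(\bar\zeta z)\le\pm\Imm(\bar\zeta z(\zeta))$ for both signs. Since
also $\Ree(\bar\zeta z(\zeta))=H(\zeta)$, it equals $z(\zeta)$.
\end{proof}

\begin{proposition}[The contact equations]\label{prop:contact}
For every $\zeta$,
\begin{gather}
 z(\zeta)=\tfrac32\nu\bar U+\tfrac12\alpha U,\qquad
 \nu^2-\nu^{-1}=|\alpha|^2+2\Ree(\bar\alpha U),\label{eq:contact}\\
 \Ree\bigl(\bar\zeta(\nu\bar U-\alpha U-U^2)\bigr)=N-|U|^2.\label{eq:defect}
\end{gather}
Moreover, $\Ree(\zeta U)\ge N^2/2$, $|U|^2\le N\le2^{2/3}$, and
$|\alpha|<3\nu$.
\end{proposition}
\begin{proof}
Equation~\eqref{eq:balance} says that $\int u^2\dd\beta=\nu\bar U-\alpha U$,
which gives the formula for $z(\zeta)$. Clearly $|U|^2\le N$, with equality
only for a point mass.

Suppose first that $\beta$ has two atoms. Then $\ell(U)=0$ in
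Lemma~\ref{lem:double}. Evaluate \eqref{eq:square} at $U$ and use
$h=\Ree(\bar\zeta z(\zeta))$; the result is \eqref{eq:defect}. Applying
$2\partial_u$ to \eqref{eq:square} at $U$ gives
\begin{equation}\label{eq:gradient}
 \bar\zeta(\alpha+U)=\bar U-\nu\zeta .
\end{equation}
Multiply this by $U$ and substitute in \eqref{eq:defect} to get
$\Ree(\zeta U)=N^2/2$. Taking absolute values in \eqref{eq:gradient} now
yields
\begin{equation}\label{eq:modulus}
 |\alpha+U|^2=\nu^2+|U|^2-N,
\end{equation}
which is the second equation in \eqref{eq:contact}.

Suppose next that $\beta=\delta_U$. Then $|U|^2=N$ and $\alpha+U=U^{-2}$, so
\eqref{eq:defect} and \eqref{eq:modulus} are immediate. On the circle,
\[
 f_\alpha(U)-f_\alpha(u)=-\frac{(u-U)^2(u+2U^{-2})}{2u}
 =\nu|u-U|^2\Bigl(\frac1U+\frac{uU}2\Bigr).
\]
After multiplication by $\bar\zeta$ this has nonnegative real part. Hence
$\Ree(\bar\zeta/U)\ge N/2$, that is, $\Ree(\zeta U)\ge N^2/2$.

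In both cases $N^2/2\le|U|\le\sqrt N$, so $N^{3/2}\le2$. By
\eqref{eq:modulus},
\[
 |\alpha|\le|\alpha+U|+|U|\le\nu+\sqrt N\le3\nu .
\]
Equality would require that $\beta=\delta_U$ and that $U^{-2}$ be a positive
multiple of $-U$. Then $U^3$ and $\alpha^3=(1-U^3)^3/U^6$ would be real.
\end{proof}

The left side of the second equation in \eqref{eq:contact} increases from
$-\infty$ to $\infty$ on $\nu>0$, with derivative
\[
 \kappa=2\nu+\nu^{-2}\ge3 .
\]
That equation thus defines a smooth positive function $\nu(U)$ on the whole
$U$-plane. Put $Z(U)=\frac32\nu(U)\bar U+\frac12\alpha U$. Since
$\partial_U\nu=\bar\alpha/\kappa$,
\begin{equation}\label{eq:dZ}
 \partial_UZ=\frac\alpha2+\frac{3\bar\alpha\bar U}{2\kappa}.
\end{equation}

\begin{lemma}[The contact curve]\label{lem:curve}
As $\zeta$ runs counterclockwise through the unit circle, $U$ runs once,
clockwise, through a rectifiable Jordan curve $\Gamma$. The bounded domain
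$\mathcal U$ enclosed by $\Gamma$ contains the origin, and
\begin{equation}\label{eq:inside}
 |U|\le\min\{\nu(U)^{-1/2},2^{1/3}\}\qquad(U\in\mathcal U).
\end{equation}
If $|\alpha|\le9/4$, then $\mathcal U$ contains the disk $|U|\le0.08$.
\end{lemma}
\begin{proof}
The point $z(\zeta)=Z(U)$ runs once through $\partial\Omega_\alpha$, resting
at its corners. Since $|\alpha|<3\nu$, the first equation in
\eqref{eq:contact} can be inverted:
\[
 U=\frac{6\nu\bar z-2\bar\alpha z}{9\nu^2-|\alpha|^2}.
\]
For a given $z$, the second equation then leaves finitely many values of
$\nu$. By continuity, $\nu$ and $U$ are constant on every arc on which
$z(\zeta)$ is constant. Hence $\Gamma$ is a homeomorphic image of
$\partial\Omega_\alpha$. It is bounded and semialgebraic, and therefore
rectifiable. Because $\Ree(\zeta U)>0$, its winding number about the origin
is $-1$.

The function $\nu(U)$ is constant on each line of a parallel family. Every
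point of $\mathcal U$ lies between two points of $\Gamma$ on such a line, so
\eqref{eq:inside} follows from the same bounds on $\Gamma$.

Finally, suppose that $|\alpha|\le9/4$ and that $U\in\Gamma$ has modulus at
most $0.08$. Then $\nu^2-\nu^{-1}<5.43$, so $\nu<5/2$ and $N>0.4$. But
\eqref{eq:defect} gives $N\le(\nu+|\alpha|)|U|+2|U|^2\le0.3928$. Thus
$\Gamma$ misses the disk.
\end{proof}

\subsection{Radial monotonicity of the area}
\begin{proof}[Proof of Theorem~\ref{thm:model}]
On the circle $N=1/|\alpha|$, the values of $1/u+\alpha u$ fill a segment of
length $4|\alpha|^{1/2}$, and $|u^2/2|=1/(2|\alpha|)$. For $|\alpha|\ge9/4$
this gives
\[
 |\Omega_\alpha|\le4|\alpha|^{-1/2}+\tfrac\pi4|\alpha|^{-2}<2.83<A_0 .
\]

Now let $|\alpha|\le9/4$ and $\alpha^3\notin\R$. Let $H_s$ be the support
function of $\Omega_{(1+s)\alpha}$, and let $\mathrm dS$ denote arclength on
$\partial\Omega_\alpha$. Minkowski's mixed area inequality states that
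\[
 |\Omega_{(1+s)\alpha}|\,|\Omega_\alpha|
 \le\Bigl(\frac12\int_{\partial\Omega_\alpha}H_s(\zeta)\dd S\Bigr)^2,
\]
where $\zeta$ is the outer normal; equality holds at $s=0$. For $s>0$ the
quotients $(H_s-H)/s$ are uniformly bounded above, as one sees by keeping
the radius fixed. Apply \eqref{eq:variation} with
$g=\Ree(\bar\zeta\alpha u)$. By Fatou's lemma, the upper right derivative of
$|\Omega_{(1+s)\alpha}|$ at $s=0$ is at most
\[
 \int_{\partial\Omega_\alpha}\Ree(\bar\zeta\alpha U)\dd S
 =\Imm\int_\Gamma\bar\alpha\bar U\dd Z
 =-2\int_{\mathcal U}\Ree(\bar\alpha\,\partial_UZ)\dd A
 =-|\alpha|^2\int_{\mathcal U}J\dd A .
\]
Here $\mathrm dA$ is planar measure; we have used
$\mathrm dz=i\zeta\dd S$, Green's theorem for the clockwise curve $\Gamma$,
and \eqref{eq:dZ}, and
\[
 J(U)=1+\frac{3\Ree(\alpha^2U)}{\kappa|\alpha|^2}.
\]

Since $\kappa\ge3$, we have $J\ge1-|U|$. By \eqref{eq:inside},
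\[
 \frac{3|U|}\kappa\le\frac3{2\nu^{3/2}+\nu^{-3/2}}\le\frac3{\sqrt8}<1.061
 \qquad(U\in\mathcal U).
\]
Thus $J>-0.061$ on $\mathcal U$. Moreover, $J$ can be negative only where
$1<|U|\le2^{1/3}$ and $|\arg(-\alpha^2U)|<\arcsin\frac13<0.34$. This set has
area less than $0.34(2^{2/3}-1)<0.2$. The disk from Lemma~\ref{lem:curve}
contributes at least $0.92\pi(0.08)^2>0.0184$ to the integral. Consequently
\[
 \int_{\mathcal U}J\dd A>0.0184-0.0122>0.006 .
\]
The area is continuous in $\alpha$, so the bound on its upper derivative can
be integrated along the ray from $0$ to $\alpha$. We obtain
$|\Omega_\alpha|\le A_0-0.003|\alpha|^2$. By continuity this holds on the
whole disk $|\alpha|\le9/4$.
\end{proof}

\section{The third moment and rigidity}\label{sec:rigidity}
Theorem~\ref{thm:model} bounds the limiting area in terms of $\mom_3$. We now
bound $\mom_3$ in terms of the initial area. The geometric input is P\'al's
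inequality \cite{Pal}: a planar convex set whose width is at least $w$ in
every direction has area at least $w^2/\sqrt3$.

\begin{proposition}[Area and the third moment]\label{prop:moment}
Let $\mu$ be a probability measure on a compact convex set $K$, with
\[
 \mom_1(\mu)=\mom_2(\mu)=0,\qquad \int|z|^2\dd\mu=1,\qquad
 \mom_3(\mu)=s\ge0 .
\]
Then $|K|\ge s^{2/3}|\Tri|$, with equality only if $\mu=\mu_*$ and $K=\Tri$.
\end{proposition}
\begin{proof}
The functions $1,z,\bar z$ are orthonormal in $L^2(\mu)$. With
$\gamma=\int z^2\bar z\dd\mu$, the compression of multiplication by $z$ to
their span is
\[
 B=\begin{pmatrix}0&0&1\\1&\gamma&\bar\gamma\\0&s&\gamma\end{pmatrix}.
\]
Its numerical range $W$ is a convex subset of $K$. Write its traceless part
as $B_0=X+iY$, with $X$ and $Y$ Hermitian. In the Hilbert--Schmidt norm,
\[
 \|B_0\|^2=2+s^2+\tfrac53|\gamma|^2,\qquad
 \tr B_0^2=\tfrac23\gamma^2+2s\bar\gamma .
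\]
The Gram determinant $G$ of $X$ and $Y$ therefore satisfies
\begin{align*}
 4G=\|B_0\|^4-|\tr B_0^2|^2
 &\ge\bigl(2+(s-|\gamma|)^2\bigr)\bigl(2+(s+|\gamma|)^2\bigr)\\
 &=(2-s^2+|\gamma|^2)^2+8s^2 .
\end{align*}
For $s^2\le2$ the last expression is at least $(2+s^2)^2\ge9s^{4/3}$, and for
$s^2>2$ it is at least $8s^2>9s^{4/3}$. Hence $G>0$ and $4G\ge9s^{4/3}$, with
equality only if $s=1$ and $\gamma=0$.

Let $X_1,Y_1$ be an orthonormal basis of the real span of $X,Y$. The
numerical range of $X_1+iY_1$ has area $|W|/\sqrt G$. Each of its widths is
the difference between the extreme eigenvalues of a traceless Hermitian
$3\times3$ matrix of norm one. These eigenvalues satisfy
$\sum_{i<j}(\lambda_i-\lambda_j)^2=3$, so the width is at least
$\sqrt{3/2}$. P\'al's inequality gives
\[
 |K|\ge|W|\ge\tfrac12\sqrt{3G}\ge s^{2/3}|\Tri| .
\]
In the case of equality, $B$ is a cyclic permutation matrix, so $K=W=\Tri$.
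The condition $\int|z|^2\dd\mu=1$ places $\mu$ on the vertices, and
$\mom_1(\mu)=0$ makes the three masses equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Eventually $k\ge3$, and hence $n\to\infty$. Normalize first so that
$\mom_1=0$, $\int|z|^2\dd\mu_P=1$, and $\mom_3\ge0$. Since
$r(t)^2\sim(27/4)^{2/3}\eps^{4/3}$, Theorem~\ref{thm:anisotropy} shows that
$L$ is bounded and $\Theta=O(\eps^{1/3})$. In particular the roots are
bounded. Every subsequence has a further subsequence along which
\[
 \mu_P\to\mu,\qquad \Hull_P\to K,\qquad
 \tau^{-1/3}\mom_2\to\alpha',\qquad \tau/\eps=1-1/k\to\lambda\le1 .
\]
The pair $(\mu,K)$ satisfies the hypotheses of
Proposition~\ref{prop:moment}; in particular $|K|>0$. Put $s=\mom_3(\mu)$.
By \eqref{eq:expansion} and Lemma~\ref{lem:laplace}, applied after a fixed
dilation,
\[
 \tau^{-2/3}\Bigl(\frac\tau{\tau^{1/3}u}+R_P(\tau^{1/3}u)\Bigr)
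 \longrightarrow f(u)=\frac1u+\alpha'u+su^2
\]
locally uniformly on $\C\setminus\{0\}$. By
Proposition~\ref{prop:enclosure}, the convex sets $\tau^{-2/3}\Hull_{P,m}$
are bounded, and each of their subsequential limits lies in
$\conv f(\{|u|=\rho\})$ for every $\rho>0$.

If $s=0$, the intersection of these convex hulls lies in a segment, contrary
to the hypothesis. Hence $s>0$, and $f(u)=bf_\alpha(bu)$ with $b=(2s)^{1/3}$
and $\alpha=\alpha'/b^2$. The intersection is $b\,\Omega_\alpha$. Since
$2^{2/3}A_0=(27/4)^{2/3}|\Tri|$, we conclude that
\[
 1\le\liminf\frac{|\Hull_{P,m}|}{r(t)^2|\Hull_P|}
 \le\lambda^{4/3}\cdot\frac{|\Omega_\alpha|}{A_0}\cdot
 \frac{s^{2/3}|\Tri|}{|K|}.
\]
By Theorem~\ref{thm:model} and Proposition~\ref{prop:moment}, none of the
three factors exceeds one. Their equality cases give $\lambda=1$,
$\alpha=0$, $\mu=\mu_*$, and $K=\Tri$. These limits do not depend on the
subsequence. As $\mom_3\to1$, the further normalization $\mom_3=1$ preserves
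them.
\end{proof}

\section{The sharp inequality}\label{sec:sharp}
It remains to prove \eqref{eq:main} near the extremal configuration. We
enclose the zeros of the derivative in a triangle that depends smoothly on
the symbol. Its area is then compared with $|\Hull_P|$, first for measures
with three atoms and afterwards in general.

\subsection{A smooth enclosing triangle}
Let $\mathcal B$ be the Hilbert space of square-integrable holomorphic
functions on the annulus $1/2<|u|<2$, regarded as a real space. The
\emph{rotation} $f(u)\mapsto\omega f(\omega u)$ is an isometry of
$\mathcal B$ that fixes $f_0$.

\begin{lemma}[The enclosing triangle]\label{lem:triangle}
For $f\in\mathcal B$ near $f_0$ there is a triangle containing
$\bigcap_{1/2<\rho<2}\conv f(\{|u|=\rho\})$ whose area $\mathcal A(f)$ has
the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mathcal A$ is smooth and invariant under the rotation.
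\item If $f$ is fixed by the rotation and $f'(1)=0$, then
$\mathcal A(f)=|f(1)|^2|\Tri|$.
\item $\log\mathcal A(f_\alpha)=\log A_0-|\alpha|^2/9+O(|\alpha|^3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha$ be the coefficient of $u$ in the Laurent series of $f$, and put
$N_j=\exp(\frac13\Ree(\alpha\omega^j))$ for $j=0,1,2$. By
\eqref{eq:deltoid}, the side of $\frac32\Tri$ with outer normal $-\omega^j$
supports the curve $f_0(\{|u|=1\})$ at exactly two points. They come from
nondegenerate maxima, located at cube roots of unity, and these persist as
local maxima under perturbation. The derivative of the difference of the two
maximal values with respect to the normal angle is, up to sign, the length
of the side. The implicit function theorem thus gives a unique nearby line
that supports $f(\{|u|^2=N_j\})$ at two points, and this line depends
smoothly on $f$. The three lines bound the required triangle.

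The rotation replaces $\alpha$ by $\omega^2\alpha$ and multiplies the
triangle by $\omega$, which proves (i). In (ii), all $N_j$ equal one. The
cube roots of unity are critical points of $f$, so they remain the local
maxima, and the vertices are the points $\omega^jf(1)$.

By (i), the Taylor polynomial of order two of $\log\mathcal A(f_\alpha)$ is a
constant plus a multiple of $|\alpha|^2$. It therefore suffices to prove
(iii) for real $\alpha$. The triangle is then isosceles, with outer normals
$-1$ and $e^{\pm i\theta}$, where $\theta$ is close to $\pi/3$. Evaluating
\eqref{eq:square} and its derivative at $u=0$ gives, for each side,
\[
 h=\tfrac12N+\ell(0)^2,\qquad
 \zeta(\nu\zeta+\alpha\bar\zeta)^2=-4\ell(0)^2 .
\]
For $\zeta=e^{i\theta}$ the second equation implies
$\nu\cos(3\theta/2)+\alpha\cos(\theta/2)=0$. Hence the angle and the
distances $h_0,h_1$ of the sides from the origin are
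\begin{align*}
 \cos\theta&=\tfrac12(1-\alpha N_1)
   =\tfrac12\bigl(1-\alpha+\tfrac16\alpha^2\bigr)+O(\alpha^3),\\
 h_0&=\tfrac12N_0+\tfrac14(N_0^{-1}+\alpha)^2
   =\tfrac34+\tfrac12\alpha+\tfrac16\alpha^2+O(\alpha^3),\\
 h_1&=\tfrac12N_1+\tfrac14N_1^{-2}(1-\alpha N_1)^2(1+\alpha N_1)
   =\tfrac34-\tfrac14\alpha-\tfrac{13}{48}\alpha^2+O(\alpha^3).
\end{align*}
The area is $(h_1+h_0\cos\theta)^2/(\cos\theta\sin\theta)$. Up to additive
constants and $O(\alpha^3)$, the logarithm of the numerator is
$-\frac23\alpha-\frac79\alpha^2$ and that of the denominator is
$-\frac23\alpha-\frac23\alpha^2$. This proves (iii).
\end{proof}

For small $\tau>0$, use \eqref{eq:star-critical} to define
\[
 u_\tau=C_{\mu_*}(w_{1-\tau}),\qquad \lambda_\tau=\tfrac23r(1-\tau),\qquad
 f^\tau(u)=\frac1{\lambda_\tau}
 \Bigl(\frac\tau{u_\tau u}+R_{\mu_*}(u_\tau u)\Bigr).
\]
As $\tau\to0$ we have $u_\tau\sim(\tau/2)^{1/3}$,
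$\lambda_\tau\sim2u_\tau^2$, and $f^\tau\to f_0$ in $\mathcal B$. By
\eqref{eq:star-symbol}, $f^\tau$ is fixed by the rotation and has the
critical value $3/2$ at $u=1$. Thus $\mathcal A(f^\tau)=A_0$.

Let $D_\tau$ be the differential of $\log\mathcal A$ at $f^\tau$. It is
uniformly bounded and invariant under the rotation, and so it vanishes on
the functions $\alpha u$. The second differential is continuous at $f_0$.
Taylor's formula and Lemma~\ref{lem:triangle}(iii) therefore give a constant
$C_1$ such that
\begin{equation}\label{eq:taylor}
 \log\mathcal A(f^\tau+\alpha u+g)
 \le\log A_0-\tfrac1{10}|\alpha|^2+D_\tau g+C_1\|g\|^2
\end{equation}
for all sufficiently small $\tau$, $\alpha\in\C$, and $g\in\mathcal B$. The
mixed term, which is $O(|\alpha|\|g\|)$, has been absorbed into the two
squares.

\subsection{Reduction to three atoms}
For a probability measure $\mu$ on $|z|\le2$ that is close to $\mu_*$, let
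$\mathfrak c(\mu)=\int(z-\mom_1(\mu))^3\dd\mu$. Let $\hat\mu$ be the image of
$\mu$ under $z\mapsto(z-\mom_1(\mu))/\mathfrak c(\mu)^{1/3}$, with the
principal cube root. Thus $\mom_1(\hat\mu)=0$ and $\mom_3(\hat\mu)=1$. For a
constant $M>0$, define
\begin{align*}
 g_{\tau,\mu}(u)&=\lambda_\tau^{-1}\bigl(R_{\hat\mu}(u_\tau u)
   -R_{\mu_*}(u_\tau u)-\mom_2(\hat\mu)u_\tau u\bigr),\\
 \Psi_0(\mu)&=\tfrac23\log|\mathfrak c(\mu)|-M|\mom_2(\hat\mu)|^2,\\
 \Psi_\tau(\mu)&=\Psi_0(\mu)+D_\tau g_{\tau,\mu}+C_1\|g_{\tau,\mu}\|^2 .
\end{align*}

To speak of derivatives in $\mu$, identify $\mu$ with $C_\mu$, an element of
the affine Banach space of bounded holomorphic functions $1/w+O(w^{-2})$ on
$|w|>3$. The moments are Laurent coefficients, $C_{\hat\mu}$ is obtained by
an affine substitution, and $R_{\hat\mu}$ by inversion near infinity. On a
small ball about $C_{\mu_*}$ these operations are smooth with bounded first
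and second derivatives, and the last takes values in the bounded holomorphic
functions on a fixed disk. The function
$R_{\hat\mu}(v)-R_{\mu_*}(v)-\mom_2(\hat\mu)v$ is divisible by $v^3$. Hence
$g_{\tau,\mu}$ and its first two derivatives in $\mu$ are
$O(u_\tau^3/\lambda_\tau)=O(\tau^{1/3})$, and
\begin{equation}\label{eq:C2}
 \Psi_\tau\to\Psi_0\quad\text{in $C^2$ on this ball, as }\tau\to0 .
\end{equation}

\begin{proposition}[Local extremality]\label{prop:local}
There is $M>0$ such that
\[
 \Psi_\tau(\mu)\le\log\bigl(|K|/|\Tri|\bigr)
\]
whenever $\tau$ is sufficiently small and $\mu$ is a probability measure on
a compact convex set $K$, with $(\mu,K)$ sufficiently close to
$(\mu_*,\Tri)$.
\end{proposition}
\begin{proof}
Suppose first that $\mu=\sum_{j=0}^2p_j\delta_{b_j}$ and
$K=\conv\{b_0,b_1,b_2\}$. The difference
$\Xi_\tau=\Psi_\tau(\mu)-\log(|K|/|\Tri|)$ is unchanged by complex affine
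maps close to the identity. We may therefore write
\[
 b_j=\omega^j+v\,\omega^{-j},\qquad p_j=\tfrac13+\Ree(s\,\omega^{-j}),
\]
with $(v,s)\in\C^2$ small. Rotating $\mu$ by $\omega$ applies the rotation of
$\mathcal B$ to $g_{\tau,\mu}$ and preserves $\Xi_\tau$. It acts on the
parameters by $(v,s)\mapsto(\omega^2v,\omega s)$, which fixes no nonzero
vector. For every $M$ and every small $\tau\ge0$, the origin is thus a
critical point of $\Xi_\tau$, with value zero.

For $s=0$ we have $\mom_2(\mu)=2v$. The map $(v,s)\mapsto\mom_2(\hat\mu)$ is
therefore a submersion at the origin, and its zero set is a surface
parametrized by $s$. On this surface, translate and dilate so that the
points $b_j=x_j+iy_j$ have mean zero and identity covariance matrix. The
matrix with rows $\sqrt{p_j}\,(1,x_j,y_j)$ is then orthogonal, whence
\[
 |b_j|^2=\frac{1-p_j}{p_j},\qquad |K|=\frac1{2\sqrt{p_0p_1p_2}} .
\]
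Integrating $\prod_j(z-b_j)$ against $\mu$ gives
$\mathfrak c(\mu)=b_0b_1b_2$. On the surface, therefore,
\[
 \Xi_0=\frac16\sum_{j=0}^2\log\Bigl(\frac{27}4p_j(1-p_j)^2\Bigr),
\]
which has a nondegenerate maximum at $s=0$. It follows that the full Hessian
of $\Xi_0$ at the origin is negative definite when $M$ is large. Fix such an
$M$. By \eqref{eq:C2}, the functions $\Xi_\tau$ with small $\tau$ are concave
on a common ball about the origin. Hence $\Xi_\tau\le0$ there.

Now let $(\mu,K)$ be general. The differential of $\Psi_\tau$ at $\mu$ acts
on differences of probability measures as integration against the function
\[
 \varphi(z)=\mathrm d\Psi_\tau(\mu)\Bigl[\frac1{w-z}-\frac1w\Bigr].
\]
By \eqref{eq:C2}, $\varphi\to\frac23\Ree z^3$ in $C^1$ on $|z|\le2$ as
$(\tau,\mu)\to(0,\mu_*)$. Let $K_j$ be the part of $K$ in the closed sector
$|\arg(z\omega^{-j})|\le\pi/3$, and let $b_j$ maximize $\varphi$ on $K_j$. On
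$\Tri$, the function $\Ree z^3$ attains its maximum only at the vertices, so
$b_j$ is close to $\omega^j$. Put $b(z)=b_j$, where $j$ is the least index
with $z\in K_j$, and let $\mu_1$ be the image of $\mu$ under $b$. Define
\[
 \Delta=\conv\{b_0,b_1,b_2\},\qquad
 W=\int|z-b(z)|\dd\mu,\qquad
 G=\int\bigl(\varphi(b(z))-\varphi(z)\bigr)\dd\mu\ge0,
\]
and let $\delta$ be the Hausdorff distance between $K$ and
$\Delta\subseteq K$. As $(\tau,\mu,K)\to(0,\mu_*,\Tri)$, both $W$ and
$\delta$ tend to zero. Some point of $K$ lies at distance at least $c\delta$
beyond the line through a side of $\Delta$, so
\begin{equation}\label{eq:gain}
 \log|K|\ge\log|\Delta|+c\delta .
\end{equation}

We claim that
\[
 \varphi(b_j)-\varphi(z)\ge c|z-b_j|-C\delta\qquad(z\in K_j).
\]
Outside a fixed small neighborhood of $\omega^j$ this follows from the
uniform convergence of $\varphi$. Inside it, replace $z$ by its nearest
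point $z'\in\Delta$, at a cost of $O(\delta)$. The gradient of $\varphi$ is
close to $2\omega^j$ there, and $b_j-z'$ is zero or makes an angle less than
$\pi/4$ with $\omega^j$. This proves the claim. Integration gives
$W\le C(G+\delta)$.

Since $\|C_\mu-C_{\mu_1}\|\le W$, Taylor's formula at $\mu$ yields
$\Psi_\tau(\mu)\le\Psi_\tau(\mu_1)-G+CW^2$. The case of three atoms and
\eqref{eq:gain} now give
\[
 \Psi_\tau(\mu)-\log\bigl(|K|/|\Tri|\bigr)\le-G-c\delta+CW(G+\delta),
\]
and the right side is nonpositive once $W$ is small.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound \eqref{eq:lower} was proved in Section~\ref{sec:symbol}.
Suppose that \eqref{eq:main} fails along a sequence with $t\to1$. Normalize
it as in Theorem~\ref{thm:rigidity} and write $\mu=\mu_P$, so that
$\hat\mu=\mu$. By \eqref{eq:expansion} and Lemma~\ref{lem:laplace},
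\[
 R_P(v)=R_\mu(v)+\frac{\mom_2}{n-1}v+O(|v|^2/n)
\]
on a fixed disk. The rescaled symbol is therefore
\[
 \frac1{\lambda_\tau}\Bigl(\frac\tau{u_\tau u}+R_P(u_\tau u)\Bigr)
 =f^\tau+\alpha u+g_{\tau,\mu}+O(1/n),\qquad
 \alpha=\frac n{n-1}\,\frac{u_\tau}{\lambda_\tau}\,\mom_2,
\]
with the error measured in $\mathcal B$. Here $|\alpha|$ is comparable to
$\tau^{-1/3}|\mom_2|$. Thus $\alpha\to0$ by Theorem~\ref{thm:rigidity}, and
eventually $|\alpha|^2/10\ge M|\mom_2|^2$.

We have $\lambda_\tau^2A_0=r(1-\tau)^2|\Tri|$.
Proposition~\ref{prop:enclosure}, Lemma~\ref{lem:triangle}, and
\eqref{eq:taylor} give the first of the following inequalities, and
Proposition~\ref{prop:local} gives the second:
\[
 |\Hull_{P,m}|\le r(1-\tau)^2|\Tri|\exp\bigl(\Psi_\tau(\mu)+C/n\bigr)
 \le r(1-\tau)^2e^{C/n}|\Hull_P| .
\]
Finally,
\[
 \frac{r(1-\tau)^2}{r(t)^2}\,e^{C/n}
 =\Bigl(1-\frac1k\Bigr)^{4/3}\Bigl(1+\frac1m\Bigr)^{2/3}e^{C/n},
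\]
and this is eventually less than one, because $k/n\to0$. Hence
\eqref{eq:main} holds for all late terms of the sequence, a contradiction.
\end{proof}

\end{document}
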